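# A short proof of the compactness criteria for commutators of dual truncated Toeplitz operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Wang–Zhao–Zheng characterizations of compact commutators and semicommutators of dual truncated Toeplitz operators. Only textbook results are quoted. In particular, we do not use the Guo–Zheng compactness theorem, on which the original proof rests. We also add an alternative without which the original statements are false.

## 1. Results and background

Function spaces are on the unit circle $\mathbb T$ with normalized measure. A function in $L^\infty$ also denotes its multiplication operator on $L^2$. Let $P$ be the orthogonal projection onto $H^2$ and let $Q=1-P$. For a nonconstant inner function $u$, put
$$P_u=P-uP\bar u=uQ\bar uP,\qquad R=1-P_u=Q+uP\bar u .$$
The *dual truncated Toeplitz operator* with symbol $f\in L^\infty$ is $D_f=RfR$. It acts on $(H^2\ominus uH^2)^\perp$, and we extend it by zero to $L^2$.

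We identify $L^\infty$ with the continuous functions on its maximal ideal space $\mathfrak M(L^\infty)$. Each $m\in\mathfrak M(H^\infty+C)=\mathfrak M(H^\infty)\setminus\mathbb D$ has a unique representing probability measure $\mu$ on $\mathfrak M(L^\infty)$. Its closed support $S$ is called a *support set*. The letters $m,\mu,S$ are always related in this way. Put
$$A_S=\{a\in L^\infty: a|_S\in H^\infty|_S\}.$$
This is an algebra on which $\mu$ is multiplicative.

**Theorem 1.** *Let $f,g\in L^\infty$. Then $[D_f,D_g]$ is compact if and only if, for each support set $S$, one of the following holds:*

- (0) *$u|_S$ is constant;*
- (1) *$f,\ g,\ (u-\lambda)\bar f,\ (u-\lambda)\bar g\in A_S$ for some $\lambda\in\mathbb C$;*
- (2) *$\bar f,\ \bar g,\ (u-\lambda)f,\ (u-\lambda)g\in A_S$ for some $\lambda\in\mathbb C$;*
- (3) *$(af+bg)|_S$ is constant for some $(a,b)\in\mathbb C^2\setminus\{0\}$.*

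**Theorem 2.** *Let $f,g\in L^\infty$. Then $D_fD_g-D_{fg}$ is compact if and only if, for each support set $S$, one of the following holds:*

- (0) *$u|_S$ is constant;*
- (1) *$f,\ g,\ (u-\lambda)\bar f,\ (u-\lambda)\bar g,\ (u-\lambda)\overline{fg}\in A_S$ for some $\lambda\in\mathbb C$;*
- (2) *$\bar f,\ \bar g,\ (u-\lambda)f,\ (u-\lambda)g,\ (u-\lambda)fg\in A_S$ for some $\lambda\in\mathbb C$;*
- (3) *$f|_S$ or $g|_S$ is constant.*

### A necessary correction

These are Theorems 1.3 and 1.4 of Wang, Zhao and Zheng [WZZ], except that (0) is missing there. (We refer throughout to the arXiv version.) **Without (0), both statements are false.**

Take $u(z)=z$. Then $P_u$ has rank one, so all commutators and semicommutators have finite rank. Let $\theta$ be an infinite Blaschke product, let $m$ be a cluster point of its zeros, and take $f=\theta$, $g=\bar\theta$. Since $m(\theta)=0$, the functions $\bar\theta,1,\theta$ are orthonormal in $L^2(\mu)$, so (3) fails. Multiplicativity of $\mu$ gives $\bar\theta\notin A_S$, so (1) and (2) fail.

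The proof of [WZZ, Proposition 3.1] assumes, in its Case 2, that $u|_S$ is nonconstant. Theorems 1 and 2 contain the "if" assertions of [WZZ] as printed, and the "only if" assertions on every support set where that assumption holds. They place no extra hypothesis on $u$, $f$ or $g$.

### Previous work

Dual truncated Toeplitz operators were introduced by Ding and Sang [DS]. For Toeplitz operators, compact semicommutators were characterized by Axler, Chang and Sarason [ACS] and Volberg [V], and compact commutators by Gorkin and Zheng [GoZ].

The only earlier proof for $D_f$ that I know is that of [WZZ], which treats the four entries of an operator matrix.

- Its necessity part is a nested case analysis with asymptotic Gram determinants and Jordan forms.
- Its sufficiency part rests on the theorem of Guo and Zheng [GuZ] that characterizes when a finite sum of products of Toeplitz operators is a compact perturbation of a Toeplitz operator. That theorem is proved by a distribution function inequality. The symbol map of the Toeplitz algebra and several further computations are also needed.

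The same method is used in the recent paper [W].

### What is new

Apart from the correction, the contribution is the proof.

- **Sufficiency.** We prove directly that an operator built from $P$ and $L^\infty$ is compact if it vanishes algebraically on every support set (Proposition 5). The proof is a partition of unity argument, and it replaces [GuZ]. Both theorems then reduce to one identity, (3.2).
- **Necessity.** We pass to the limit once, at the start, and obtain two exact identities in the inner product space $L^\infty/A_S$ (Lemma 7). Both theorems follow by a few lines of linear algebra.

No result of [WZZ], [GoZ] or [GuZ] is assumed.

### Quoted facts

We use the following facts from the textbooks [G, Pe]. The whole circle counts as an arc.

- **(F1)** $P$ is bounded on $L^p$ for $1<p<\infty$. The maximal operator $Mh(t)=\sup_{J\ni t}|J|^{-1}\int_J|h|$, where $J$ runs over arcs, is bounded on $L^2$.
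- **(F2)** (Nehari, Fefferman.) For $q\in L^\infty$ we have $\|[P,q]\|\le C\|q\|_*$, where $\|q\|_*=\sup_J\inf_{c\in\mathbb C}|J|^{-1}\int_J|q-c|$. If $q$ is continuous, $[P,q]$ is compact.
- **(F3)** Let $k_z(\zeta)=\sqrt{1-|z|^2}/(1-\bar z\zeta)$. If a net of points $z\in\mathbb D$ converges to $m$, then $\int a|k_z|^2\to\int a\,d\mu$ for all $a\in L^\infty$. This follows from the uniqueness of $\mu$.
- **(F4)** (Carleson.) $\mathbb D$ is dense in $\mathfrak M(H^\infty)$. (Chang, Marshall.) A closed algebra between $H^\infty$ and $L^\infty$ is generated by $H^\infty$ and the conjugates of inner functions that it contains.

Fact (F4) is used only for necessity. We write $\phi_z(\zeta)=(z-\zeta)/(1-\bar z\zeta)$ and $(x\otimes y)h=\langle h,y\rangle x$. The operator $U_zx=(x\circ\phi_z)k_z$ is a unitary involution of $L^2$ that commutes with $P$. It satisfies
$$U_zaU_z=a\circ\phi_z,\qquad U_z(ak_z)=a\circ\phi_z\qquad(a\in L^\infty).$$

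## 2. A local principle

Let $\mathcal B$ be the algebra of finite sums of finite products of $P$ and functions in $L^\infty$. Let $\mathcal J_S$ be the two-sided ideal of $\mathcal B$ generated by the functions that vanish on $S$. No closures are taken. Put
$$\rho_T(z)=\sup\{\|T(xk_z)\|_2:\|x\|_\infty\le1\}.$$

**Lemma 3.** *If $T\in\mathcal J_S$, then $\rho_T(z)\to0$ as $z\to m$.*

*Proof.* We may assume $T=X\psi Y$ with $X,Y\in\mathcal B$ and $\psi|_S=0$. By (F1), the operators $U_zYU_z$ are uniformly bounded on $L^4$. For $\|x\|_\infty\le1$, Hölder's inequality gives
$$\|T(xk_z)\|_2\le\|X\|\,\big\|(\psi\circ\phi_z)\,U_zYU_z(x\circ\phi_z)\big\|_2\le C\|\psi\circ\phi_z\|_4 .$$
By (F3), $\|\psi\circ\phi_z\|_4^4=\int|\psi|^4|k_z|^2\to0$. ∎

The next lemma is the analytic core. It combines three classical devices: Rubio de Francia's majorant [RdF], the small mean oscillation of logarithms of maximal functions [CR], and a quadratic partition of unity, as in IMS localization for Schrödinger operators. Partitions of unity with small BMO norm also appear in [U].

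**Lemma 4.** *Let $B$ be a bounded operator on $L^2$ such that*

- *$\|[B,q]\|\le\kappa\|q\|_*$ for all $q\in L^\infty$;*
- *$\|Bx\|_2\le\delta|I|^{1/2}$ whenever $I$ is an arc and $|x|\le1_I$.*

*Then $\|B\|\le C(\kappa/N+e^{4N}\delta)$ for every $N\ge1$, with $C$ absolute.*

*Proof.* It suffices to bound $\langle Bx,y\rangle$ for continuous unit vectors $x,y$. Put $c=2\|M\|_{L^2\to L^2}\ge 2$ and $w=\sum_{j\ge0}c^{-j}M^j(|x|+|y|)$. Then
$$|x|,|y|\le w,\qquad\|w\|_2\le4,\qquad Mw\le cw .$$
The operator $M$ preserves continuity, because it commutes with rotations and is $1$-Lipschitz in the supremum norm. So $w$ is continuous and strictly positive.

Let $\beta=N^{-1}\log w$. Let $\chi(t)=\cos(\pi t/2)$ for $|t|\le1$, and $\chi(t)=0$ otherwise. For each $n\in\mathbb Z$ and each component arc $I$ of the open set $\{\beta>n-1\}$, put
$$q_{n,I}=1_I\,\chi(\beta-n).$$
Then $\sum q_{n,I}^2=1$, with at most two nonzero terms at each point. Let $q=\sum\pm q_{n,I}$, with independent uniform random signs. Thus $|q|\le2$.

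We claim that $\|q\|_*\le2\pi c/N$ for every choice of signs. Let $J$ be a closed arc, and let $s\in J$ minimize $\beta$ on $J$. Fix $n$. If $\beta(s)>n-1$, then $J$ lies in one component of $\{\beta>n-1\}$, so only one sign of level $n$ occurs on $J$. Otherwise all terms of level $n$ vanish at $s$. In both cases, for $t\in J$, the contribution of level $n$ to $q(t)-q(s)$ has modulus $|\chi(\beta(t)-n)-\chi(\beta(s)-n)|$. At most four levels contribute, so
$$|q(t)-q(s)|\le2\pi\big(\beta(t)-\beta(s)\big)\le\frac{2\pi}N\,\frac{w(t)}{w(s)} .$$
Averaging over $J$ and using $Mw(s)\le cw(s)$ proves the claim.

Now take expectations in $\langle qBx,qy\rangle=\langle[q,B]x,qy\rangle+\langle Bqx,qy\rangle$. The random series converge in mean square, since $\sum\|q_{n,I}h\|_2^2=\|h\|_2^2$ for $h\in L^2$. We obtain
$$|\langle Bx,y\rangle|\le\frac{4\pi c\kappa}N+\sum_{n,I}|\langle Bq_{n,I}x,q_{n,I}y\rangle| .$$
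Both $|q_{n,I}x|$ and $|q_{n,I}y|$ are at most $e^{N(n+1)}1_I$. Hence the last sum is at most
$$\delta\sum_{n,I}e^{2N(n+1)}|I|=\delta\int\sum_{n<\beta+1}e^{2N(n+1)}\le2\delta e^{4N}\int w^2\le32\,\delta e^{4N}.\qquad∎$$

**Proposition 5.** *If $T\in\mathcal J_S$ for every support set $S$, then $T$ is compact.*

*Proof.* By (F2) and the Leibniz rule, there is $\kappa$ with $\|[T,q]\|\le\kappa\|q\|_*$ for all $q\in L^\infty$. Likewise, $[T,q]$ is compact for continuous $q$.

By Lemma 3 and the compactness of $\mathfrak M(H^\infty)$, we have $\rho_T(z)\to0$ as $|z|\to1$. If $I$ is an arc with midpoint $\zeta$ and $z=(1-|I|)\zeta$, then $|k_z|\ge\frac15|I|^{-1/2}$ on $I$. So for each $\delta>0$ there is $r>0$ such that
$$\|Tx\|_2\le\delta|I|^{1/2}\quad\text{whenever } |x|\le1_I \text{ and } |I|\le r .$$
For any arc $L$ with $|L|\le r$, the operator $B=1_LT1_L$ satisfies both hypotheses of Lemma 4. For the second one, apply the last estimate to the shorter of $I$ and $L$. Given $\varepsilon>0$, choose $N$ large and then $\delta$ small. We get $\|1_LT1_L\|\le\varepsilon$ whenever $|L|\le r$.

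Choose finitely many real continuous functions $\psi_j$, each supported in such an arc, with $\sum\psi_j^2=1$. Then
$$T=\sum\psi_j[\psi_j,T]+\sum\psi_jT\psi_j .$$
The first sum is compact. The second has norm at most $\varepsilon$, because $\sum\|\psi_jx\|_2\|\psi_jy\|_2\le\|x\|_2\|y\|_2$. ∎

## 3. Sufficiency

Put
$$E(f,g)=D_{fg}-D_fD_g=RfP_ugR,\qquad\text{so that}\qquad[D_f,D_g]=E(g,f)-E(f,g).$$

We first record a symmetry. The antiunitary involution $Vx(\zeta)=\overline{\zeta x(\zeta)}$ satisfies $VPV=Q$ and $VaV=\bar a$. So the standard conjugation $\Gamma=uV$ satisfies $\Gamma a\Gamma=\bar a$, $\Gamma P\Gamma=uQ\bar u$ and $\Gamma P_u\Gamma=P_u$. The map $T\mapsto\Gamma T\Gamma$ therefore preserves compactness and each $\mathcal J_S$, and
$$\Gamma E(f,g)\Gamma=E(\bar f,\bar g).\tag{3.1}$$
This symmetry exchanges alternatives (1) and (2) in both theorems.

Fix $S$, and write $\equiv$ for congruence modulo $\mathcal J_S$. Functions that agree on $S$ are congruent, so
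$$QaP\equiv0\quad\text{and}\quad P\bar aQ\equiv0\qquad(a\in A_S).$$
By Proposition 5, it suffices to show that each alternative makes the operator in question $\equiv0$.

*Alternative (0).* Here $u$ is congruent to a unimodular constant, so $P_u\equiv0$.

*Alternative (3).* In Theorem 1, $aD_f+bD_g$ is congruent to a multiple of $R$, so $[D_f,D_g]\equiv0$. In Theorem 2, $E(f,g)\equiv0$ because $RP_u=P_uR=0$.

*Alternatives (1) and (2).* By symmetry we treat only (2). Put $v=u-\lambda$ and suppose that $\bar f,\bar g,vf,vg\in A_S$. From $P_u=uQ\bar uP$ we get
$$P_ugQ=uQ\bar u\,(PgQ)\equiv0,\qquad P\bar ufP_u=(PfQ)\,\bar uP\equiv0 .$$
Now use $R=Q+uP\bar u$ and $P_uu=Pv-vP$. This gives
$$E(f,g)\equiv Qf(Pv-vP)gP\bar u\equiv Q\,vfg\,P\bar u,\tag{3.2}$$
where the last step uses $PvgP\equiv vgP$ and $QvfP\equiv0$.

The hypotheses and the right side of (3.2) are symmetric in $f$ and $g$, so $[D_f,D_g]\equiv0$. If also $vfg\in A_S$, then $E(f,g)\equiv0$. This proves sufficiency in both theorems. ∎

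## 4. Necessity

Fix $m,\mu,S$ and write $A=A_S$. We need three standard observations.

**(a)** *If $a,\bar a\in A$, then $a|_S$ is constant.* Indeed, multiplicativity gives $\int|a|^2d\mu=|\int a\,d\mu|^2$.

**(b)** *If $h\in H^\infty$ is unimodular on $S$, then $|m(h)|\le1$, with equality only if $h|_S$ is constant.* This follows from $m(h)=\int h\,d\mu$.

**(c)** *$A$ is closed.* Let $h\in H^\infty$ with $|h|\le1$ on $S$, and let $F$ be outer with $|F|=\max(1,|h|)$. By (b) applied to $F$ and $1/F$, the function $F$ is a unimodular constant on $S$. So $m(F)h/F$ agrees with $h$ on $S$ and has norm at most $1$. Thus $H^\infty|_S$ is isometric to a quotient of $H^\infty$, and hence is complete.

By (F4) there is a net of points $z\in\mathbb D$ converging to $m$, and necessarily $|z|\to1$. Passing to a universal subnet, we may assume that every bounded scalar function of $z$ converges. All limits in $z$ below are along this net.

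The next lemma is due to Gorkin and Zheng [GoZ]. We include a proof.

**Lemma 6.** *For $a\in L^\infty$, we have $\lim\|Q(ak_z)\|_2=0$ if and only if $a\in A$.*

*Proof.* Let $\mathcal N$ be the set of $a$ for which the limit is zero. It is a closed subspace of $L^\infty$ containing $H^\infty$. By (F3),
$$\lim\|Q(ak_z)\|_2\le\|a\|_{L^2(\mu)},\tag{4.1}$$
so $A\subset\mathcal N$.

Write $a_z=a\circ\phi_z$, so that $\|Q(ak_z)\|_2=\|Qa_z\|_2$. Let $a,b\in\mathcal N$. Then $Qa_z$ tends to $0$ in $L^2$ and is bounded in $L^6$, so it tends to $0$ in $L^4$. Since $(Pa_z)(Pb_z)\in H^2$,
$$\|Q(a_zb_z)\|_2\le\|a\|_\infty\|Qb_z\|_2+\|Qa_z\|_4\|Pb_z\|_4\to0 .$$
Thus $\mathcal N$ is an algebra.

If $\theta$ is inner, then $\|Q(\bar\theta k_z)\|_2^2=1-|\theta(z)|^2$. So $\bar\theta\in\mathcal N$ implies $|m(\theta)|=1$, and then $\bar\theta\in A$ by (b). By (F4) and (c), $\mathcal N\subset A$. ∎

Write $[a]$ for the class of $a$ in $L^\infty/A$. By Lemma 6,
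$$\langle[a],[b]\rangle=\lim\langle Q(ak_z),Q(bk_z)\rangle$$
is an inner product on $L^\infty/A$. Let $\mathcal H$ be the completion. The idea of testing compactness with $\phi_z$, used next, comes from [Z] and [WZZ].

**Lemma 7.** *Suppose $u|_S$ is not constant. Let $T=\sum_jf_jP_ug_j$ be a finite sum with $f_j,g_j\in L^\infty$, and suppose $RTR$ is compact. Then*
$$\sum_j[f_j]\otimes[\bar g_j]=0,\tag{4.2}$$
$$\sum_j\langle[g_j],\xi\rangle\,[uf_j]=\sum_j\langle[ug_j],\xi\rangle\,[f_j]\qquad(\xi\in\mathcal H).\tag{4.3}$$

*Proof.* Since $P-\phi_zP\bar\phi_z=k_z\otimes k_z$,
$$\Delta_z:=T-\phi_zT\bar\phi_z=\sum_j\big(f_jk_z\otimes\bar g_jk_z-uf_jk_z\otimes u\bar g_jk_z\big).$$
The functions $\phi_z-z$ are uniformly bounded, and $\|\phi_z-z\|_2^2=1-|z|^2$. As operators, they and their adjoints therefore tend to $0$ strongly. Hence $\|[K,\phi_z]\|\to0$ for every compact $K$.

The operators $K_1=QTQ$ and $K_2=QTuP$ are compact, because $RQ=Q=QR$ and $RuP=uP$. Using $Q\phi_zP=0$, we get
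$$Q\Delta_zQ=Q[K_1,\phi_z]\bar\phi_zQ\to0,\qquad Q\Delta_z\phi_zuP=Q[K_2,\phi_z]P\to0\tag{4.4}$$
in norm. Let $a,b\in L^\infty$.

*Proof of (4.2).* Apply the first operator in (4.4) to $Q(ak_z)$, pair with $Q(bk_z)$, and take the limit. As $a,b$ are arbitrary, this gives
$$\tau:=\sum_j[f_j]\otimes[\bar g_j]=\sum_j[uf_j]\otimes[u\bar g_j].$$
Since $Qu=QuQ$, the map $W[a]=[ua]$ extends to a contraction on $\mathcal H$. The identity says that $\tau=W\tau W^*$. Iterating,
$$\tau=\sum_j[u^nf_j]\otimes[u^n\bar g_j]\qquad(n\ge1).$$
By (b), $|m(u)|<1$. So for each fixed $l\ge0$ we have $\langle u^n,u^l\rangle_{L^2(\mu)}=m(u)^{n-l}\to0$ as $n\to\infty$. The sequence $u^n$ is bounded and lies in the span of the $u^l$, so $u^n\to0$ weakly in $L^2(\mu)$. The same then holds for $u^nf_j$, and (4.1) shows that $[u^nf_j]\to0$ weakly in $\mathcal H$. The vectors $[u^n\bar g_j]$ are bounded, so $\tau=0$.

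*Proof of (4.3).* Put $h_z=Q(ak_z)$, so that $Vh_z\in H^2$. Direct calculation gives $\bar\phi_zk_z=-Vk_z$. Hence, for $d\in L^\infty$,
$$\langle\phi_zVh_z,\bar dk_z\rangle=-\langle Vh_z,V(dk_z)\rangle=-\langle dk_z,h_z\rangle .$$
So the second operator in (4.4) sends $Vh_z$ to
$$\sum_j\big(\langle g_jk_z,h_z\rangle\,Q(uf_jk_z)-\langle ug_jk_z,h_z\rangle\,Q(f_jk_z)\big).$$
Pair with $Q(bk_z)$ and take the limit. This gives (4.3) for $\xi=[a]$, and hence for all $\xi$. ∎

### Necessity in Theorem 1

Suppose $[D_f,D_g]$ is compact and (0) fails. Lemma 7, with $T=fP_ug-gP_uf$, gives
$$[f]\otimes[\bar g]=[g]\otimes[\bar f],\tag{4.5}$$
$$\langle[g],\xi\rangle[uf]-\langle[f],\xi\rangle[ug]=\langle[ug],\xi\rangle[f]-\langle[uf],\xi\rangle[g].\tag{4.6}$$

*Suppose $[f],[g]$ are linearly independent.* Then (4.5) gives $[\bar f]=[\bar g]=0$. Choose $\xi$ with $\langle[f],\xi\rangle=0$ and $\langle[g],\xi\rangle=1$, and put $\lambda=\langle[ug],\xi\rangle$. Then (4.6) reads
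$$[uf]=\lambda[f]-\langle[uf],\xi\rangle[g].$$
Pairing with $\xi$ shows that $\langle[uf],\xi\rangle=0$, so $[uf]=\lambda[f]$. Exchanging $f$ and $g$ gives $[ug]=\lambda'[g]$ for some $\lambda'$, and $\lambda'=\langle[ug],\xi\rangle=\lambda$. This is (2).

*Suppose $[\bar f],[\bar g]$ are linearly independent.* Then (1) follows by the symmetry (3.1).

*Suppose both pairs are dependent.* Then there are nontrivial linear combinations $F,G$ of $f,g$ with $[F]=[\bar G]=0$. The commutator $[D_F,D_G]$ is a scalar multiple of $[D_f,D_g]$, so (4.5) holds for $F,G$. It gives $[G]\otimes[\bar F]=0$, so $[G]=0$ or $[\bar F]=0$. By (a), $G$ or $F$ is constant on $S$. This is (3). ∎

### Necessity in Theorem 2

Suppose $E(f,g)$ is compact and both (0) and (3) fail. By (a) and (3.1), we may assume $[f]\ne0$.

By (4.2), applied to $E(f,g)$ and $E(\bar f,\bar g)$,
$$[f]\otimes[\bar g]=0=[\bar f]\otimes[g].$$
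So $[\bar g]=0$. Then $[g]\ne0$ by (a), and hence $[\bar f]=0$.

Next, (4.3) reads $\langle[g],\xi\rangle[uf]=\langle[ug],\xi\rangle[f]$. Choosing $\xi$ with $\langle[g],\xi\rangle=1$ gives $[uf]=\lambda[f]$ for some $\lambda$. Substituting back gives $[ug]=\lambda[g]$.

Thus (3.2) applies with $v=u-\lambda$. Evaluate it at $uk_z$. By Lemma 3,
$$\|E(f,g)(uk_z)-Q(vfgk_z)\|_2\to0 .$$
Since $E(f,g)$ is compact and $uk_z\to0$ weakly, we get $[vfg]=0$. This is (2). ∎

## References

[ACS] S. Axler, S.-Y. A. Chang, D. Sarason, Products of Toeplitz operators, *Integral Equations Operator Theory* 1 (1978), 285–309.

[CR] R. Coifman, R. Rochberg, Another characterization of BMO, *Proc. Amer. Math. Soc.* 79 (1980), 249–254.

[DS] X. Ding, Y. Sang, Dual truncated Toeplitz operators, *J. Math. Anal. Appl.* 461 (2018), 929–946.

[G] J. B. Garnett, *Bounded Analytic Functions*, Academic Press, 1981, Chapters I, III, V, VI, VIII, IX.

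[GoZ] P. Gorkin, D. Zheng, Essentially commuting Toeplitz operators, *Pacific J. Math.* 190 (1999), 87–109.

[GuZ] K. Guo, D. Zheng, The distribution function inequality for a finite sum of finite products of Toeplitz operators, *J. Funct. Anal.* 218 (2005), 1–53.

[Pe] V. V. Peller, *Hankel Operators and Their Applications*, Springer, 2003, Chapter 1.

[RdF] J. L. Rubio de Francia, Factorization theory and $A_p$ weights, *Amer. J. Math.* 106 (1984), 533–547.

[U] A. Uchiyama, The construction of certain BMO functions and the corona problem, *Pacific J. Math.* 99 (1982), 183–204.

[V] A. Volberg, Two remarks concerning the theorem of S. Axler, S.-Y. A. Chang and D. Sarason, *J. Operator Theory* 7 (1982), 209–218.

[W] C. Wang, Essentially semi-commuting singular integral operators with Cauchy kernel on $L^2$, arXiv:2608.23291.

[WZZ] C. Wang, X. Zhao, D. Zheng, Essentially commuting dual truncated Toeplitz operators, arXiv:2012.02584.

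[Z] D. Zheng, The distribution function inequality and products of Toeplitz operators and Hankel operators, *J. Funct. Anal.* 138 (1996), no. 2.
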